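\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Div}{WDiv}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\bMob}{\mathbf{Mob}}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\step}[1]{\par\smallskip\noindent{\em Step #1}:}

\theoremstyle{plain}
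\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{prop}[te]{Proposition}
\newtheorem*{conA}{Conjecture A}
\newtheorem*{conB}{Conjecture B}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\title{On saturated b-divisorial algebras of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bounded b-divisorial algebra of any rank which is saturated with respect to a sub-klt pair agrees, in the interior of its grading cone, with the section algebra of a rationally piecewise linear family of divisors. We use this to settle, in all dimensions, two conjectures which Lazi\'c proved for affine curves. The conjecture on Shokurov algebras is true. It extends to log Calabi--Yau pairs, and on weak Fano pairs discontinuity is the only obstruction to finite generation on the closed cone. The conjecture on adjoint algebras is false as stated, and true for saturation with respect to a discrepancy b-divisor.
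\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a normal variety, projective over an affine variety $Z$, and let $\cS\subset\N^r$ be a finitely generated monoid. A superadditive map $\m$ from $\cS$ to the mobile b-divisors on $X$ defines an algebra of rational functions
$$R=R(X,\m(\cS))=\bigoplus_{s\in\cS}R_s,\qquad R_s=H^0(\m(s)).$$
The first examples are Cox rings of finitely many divisors. These are finitely generated when the divisors are adjoint and their boundaries have an ample part \cite{BCHM}. Restriction to a log canonical centre gives algebras which are not visibly of this form, but which keep two properties isolated by Shokurov \cite{Sho03}: they are bounded and saturated. Lazi\'c \cite{Laz07} made the following conjectures, in which $\cC$ is any rational polyhedral cone in $\Int\cS_\R$.

\begin{conA}
If $(X,\Delta)$ is a klt pair, $-(K_X+\Delta)$ is nef and big over $Z$, and $\m$ is bounded and $\A(X,\Delta)$-saturated, then $R(X,\m(\cC\cap\cS))$ is finitely generated.
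\end{conA}

\begin{conB}
If $\m$ is of adjoint type and is $\F$-saturated for some b-divisor $\F$ with $\lceil\F\rceil\geq0$, then $R(X,\m(\cC\cap\cS))$ is finitely generated.
\end{conB}

He proved both when $X$ is an affine curve \cite[Theorem 6.1]{Laz07}. For $r=1$, Conjecture A is the FGA conjecture of Shokurov, who proved it in dimensions one and two \cite{Sho03}; the toric case is due to Ambro \cite{Amb05}. Adjoint algebras of rank $1$ which are semiample, and saturated on a fixed model, are treated in \cite{HM05}, see also \cite{CKL08}.

Our first result says what saturation means, in any rank and with no positivity assumption. We write $\cS^\circ$ for the set of elements of $\cS$ in the interior of $\cS_\R$.

\begin{te}\label{structure}
Let $(X,\Delta)$ be a sub-klt pair and let $\m$ be bounded and $\A(X,\Delta)$-saturated. Then there are a smooth model $Y$ over $X$ and a superlinear, rationally piecewise linear map $D_Y\colon\cS_\R\to\Div(Y)_\R$ such that $R_s=H^0(Y,D_Y(s))$ for every $s\in\cS^\circ$.
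\end{te}

Finitely many linear pieces suffice for the whole cone, and this lets us reach its boundary. Set $\m^\sharp(s)=\lim\m(\kappa s)/\kappa$. By \cite[Remark 5.7]{Laz07}, Conjecture A can fail for $\cC=\cS_\R$ because $\m^\sharp$ can jump at the boundary. Nothing else goes wrong.

\begin{te}\label{fano}
In the setting of Theorem \ref{structure}, assume that $-(K_X+\Delta)$ is nef and big over $Z$. Then $R$ lies in a finitely generated $\cS$-graded algebra $\overline R$ with $\overline R_s=R_s$ for all $s\in\cS^\circ\cup\{0\}$. In particular, Conjecture A holds. Moreover, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $R$ is finitely generated;
\item $R=\overline R$;
\item $\mult_E\m^\sharp$ is continuous on $\cS_\Q$ for every geometric valuation $E$.
\end{enumerate}
\end{te}

For cones in the interior, the Fano assumption can be weakened.

\begin{te}\label{CY}
In the setting of Theorem \ref{structure}, assume that, over $Z$, either
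\begin{enumerate}[\rm(a)]
\item $-(K_X+\Delta)$ is semiample, for instance $K_X+\Delta\sim_\Q0$; or
\item $-(K_X+\Delta)$ is nef and some $\m(s)$ is big.
\end{enumerate}
Then $R(X,\m(\cC\cap\cS))$ is finitely generated for every rational polyhedral cone $\cC\subset\Int\cS_\R$.
\end{te}

Bigness cannot be dropped in (b), see Example \ref{nefexample}. In that example $\Delta$ is not effective, and we do not know whether there is one with $\Delta\geq0$.

Conjecture B depends on the choice of $\F$. Systems of adjoint type are recalled in Definition \ref{adjointdef}, where we correct an apparent misprint in \cite{Laz07}. Neither the boundaries nor the adjoint divisors need be big.

\begin{te}\label{adjoint}
Conjecture B holds if $\F\geq\A(X',\Delta')$ for a sub-klt pair $(X',\Delta')$ on some model $X'$ over $X$. It is false for $X=\mathbb P^2$, $r=1$ and $\F=0$.
\end{te}

The b-divisors $\F$ produced by restriction in \cite[Lemma 4.7]{Laz07} are discrepancy b-divisors, so they are of the first kind.

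The main new input is to read saturation as a gap property: a homogeneous element is either in $R$, or has value at most $-1$ under some valuation of log discrepancy at most $1$. We show in Section \ref{forcing} that such a gap forces $R$ to be cut out by \emph{integer-valued} valuations of this kind, and these are divisors on one fixed model. Dickson's lemma then replaces the simultaneous Diophantine approximation of \cite[Section 3]{Laz07}.

Several ingredients are borrowed. Lemma \ref{threshold} is Shokurov's argument on a curve. The localisation in Section \ref{forcing} imitates the construction of the essential valuations of a Krull domain, and we use compactness of spaces of valuations as in \cite{JM12}. Passing to the base of the Iitaka fibration by the canonical bundle formula follows \cite{FM00} and \cite[Section 6]{Amb04}. The use of ACC at irrational points in Lemma \ref{irrational} is in the spirit of \cite{HLS19}.

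\subsection{Notation and conventions}

We work over an algebraically closed field $k$ of characteristic zero. By Stein factorisation we assume $H^0(X,\OO_X)=\OO(Z)$. Models are projective over $Z$, and the words ample, nef, big and free are meant over $Z$. For b-divisors see \cite{Cor07,Laz07}. A geometric valuation is a prime divisor $E$ on a model. For a b-divisor $\D$, the space $H^0(\D)$ consists of $0$ and all $\varphi\in k(X)^*$ with $\ord_E\varphi+\mult_E\D\geq0$ for every $E$. We write $\overline D$ for the Cartier closure and $\widehat D$ for the proper transform of a divisor, and $D=D^+-D^-$ for its decomposition into positive and negative parts. A b-divisor is mobile if it is the Cartier closure of a free divisor on a model.

In a pair $(X,\Delta)$ the $\Q$-divisor $\Delta$ need not be effective. We set $\A(X,\Delta)=\K-\overline{K_X+\Delta}$ and $a(E;X,\Delta)=1+\mult_E\A(X,\Delta)$. The pair is sub-klt if all these log discrepancies are positive. We use two standard facts.
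\begin{enumerate}[(F1)]
\item If $(Y,\Gamma)$ is log smooth, then $\overline{\lceil-\Gamma\rceil}\leq\lceil\A(Y,\Gamma)\rceil$. Indeed, $(Y,\Gamma+\lceil-\Gamma\rceil)$ is klt.
\item A sub-klt pair has arbitrarily high crepant log smooth models $(Y,\Gamma)$ on which the components of $\Gamma^+$ are disjoint \cite[Proposition 2.36]{KM98}. Then $(Y,\Gamma^+)$ is canonical, that is $\overline{K_Y+\Gamma^+}\leq\K+\widehat{\Gamma^+}$.
\end{enumerate}

We assume $\cS\neq0$. Let $\Lambda$ be the group generated by $\cS$, and let $\cS_\Q$ and $\cS_\R$ be the rational and real cones spanned by $\cS$. Let $\cU$ be the topological interior of $\cS_\R$ in $\Lambda\otimes\R$. Thus $\cS^\circ=\cS\cap\cU$ and, as in \cite{Laz07}, $\Int\cS_\R=\cU\cup\{0\}$. A map on a cone is rationally piecewise linear ($\Q$-PL) if it is linear with rational coefficients on each cone of a finite rational polyhedral decomposition.

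A superadditive map $\m\colon\cS\to\bMob(X)$ is \emph{bounded} if the traces $\m(s)_X$ are supported on a fixed divisor and all the limits $\m^\sharp(s)$ exist. It is \emph{$\F$-saturated} if, whenever $s=\sum\xi_is_i$ with $s,s_i\in\cS$ and $\xi_i\in\Q_+$, we have
$$\Mob\big\lceil\textstyle\sum\xi_i\m(s_i)_Y+\F_Y\big\rceil\leq\m(s)_Y$$
on all models $Y$ above one which may depend on these data. This condition survives if $\F$ is decreased. It implies $\m(0)=0$ and
\begin{equation}\label{sat}
H^0\big(\lceil\m(\mu s)/\mu+\F\rceil\big)\subset R_s\qquad\text{for all }s\in\cS\text{ and }\mu\geq1.
\end{equation}
Since $\m(s)$ is mobile, $R_s\neq0$ and $\mult_E\m(s)=\max\{-\ord_E\psi:0\neq\psi\in R_s\}$.

\section{Convex geometry}

\begin{lem}\label{absorb}
If $s\in\cS^\circ$ and $t\in\Lambda$, then $ns+t\in\cS^\circ$ for some $n\geq1$.
\end{lem}
\begin{proof}
A multiple of $s$ is a combination of all the generators of $\cS$ with positive integer coefficients. Hence $ns+t\in\cS$ for some $n$, and $\cS+\cS^\circ\subset\cS^\circ$.
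\end{proof}

\begin{lem}\label{concave}
Let $p\colon\cS_\Q\to\R\cup\{+\infty\}$ be superadditive, homogeneous over $\Q_+$, and finite at some point of $\cU$. Then $p$ is finite, and on $\cU$ it extends to a continuous concave function. For each rational $s\in\cU$ there is a linear form $\xi$ with $\xi\geq p$ on $\cS_\Q$ and $\xi(s)=p(s)$.
\end{lem}
\begin{proof}
If $s\in\cU$, $p(s)<\infty$ and $t\in\cS_\Q$, then $\varepsilon p(t)+p(s-\varepsilon t)\leq p(s)$ for small rational $\varepsilon>0$, so $p(t)$ is finite. By concavity $p$ is locally Lipschitz on the rational points of $\cU$, cf.\ \cite[Proposition 2.3]{Laz07}, so it extends. Let $\xi$ be a supporting linear form of the extension at $s$. For $t\in\cS_\Q$ we get $p(t)\leq p(s+t)-p(s)\leq\xi(t)$.
\end{proof}

\begin{lem}\label{dickson}
Let $p\colon\cS\to\R$ be a function and $q$ a positive integer. There are only finitely many linear forms $\ell\colon\Lambda\to\frac1q\Z$ such that $\ell\geq p$ on $\cS$, with equality at some point of $\cS^\circ$. If $p=0$, the only one is $\ell=0$.
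\end{lem}
\begin{proof}
A linear form which is non-negative on $\cS$ and vanishes at a point of $\cU$ is zero. This proves the last claim, and shows that two of our forms with $\ell'\leq\ell$ on $\cS$ are equal. Thus, if $e_1,\dots,e_n$ generate $\cS$, the vectors $(q\ell(e_i))_i$ form an antichain in $\Z^n$ which is bounded below. It is finite by Dickson's lemma.
\end{proof}

\begin{lem}\label{threshold}
Let $\alpha,\beta$ be real functions on a set, with $\alpha\geq0$ and with $\beta$ bounded and somewhere negative. Assume that for all positive integers $a,b$, the function $b\alpha+a\beta$ is either non-negative or takes a value $\leq-1$. Then $t_0=\max\{t\geq0:\alpha+t\beta\geq0\}$ is rational.
\end{lem}
\begin{proof}
Let $|\beta|\leq C$. If $a>bt_0$, then at some point
$$-1\geq b(\alpha+t_0\beta)+(a-bt_0)\beta\geq-C(a-bt_0).$$
So the positive numbers $a-bt_0$ are bounded away from $0$, which is impossible for irrational $t_0$.
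\end{proof}

\section{Forcing integrality}\label{forcing}

This section is devoted to the following result. Sets of homomorphisms to $\R$ carry the topology of pointwise convergence.

\begin{te}\label{integral}
Let $\cG$ be an abelian group, written multiplicatively, with a homomorphism $\deg\colon\cG\to\Lambda$. Let $\cR\subset\cG$ be a submonoid which generates $\cG$ and has $\deg\cR=\cS$. Let $W$ be a set of homomorphisms $\cG\to\R$ which are non-negative on $\cR$. Assume that for every $x\in\cG$:
\begin{enumerate}[\rm(a)]
\item if $\deg x=0$, then $w\mapsto w(x)$ is bounded on $W$;
\item if $\deg x\in\cS^\circ$, then $\{w\in W:w(x)\leq C\}$ is compact for every $C\in\R$;
\item if $\deg x\in\cS^\circ$ and $x\notin\cR$, then $w(x)\leq-1$ for some $w\in W$.
\end{enumerate}
Then for every $x\notin\cR$ with $\deg x\in\cS^\circ$ there is $w_0\in W$ such that
\begin{enumerate}[\rm(1)]
\item $w_0(x)<0$, and $w_0(\cG)=c\Z$ for a real number $c\geq1$;
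\item $w_0(h)=0$ for some $h\in\cR$ with $\deg h\in\cS^\circ$;
\item if $y\in\cG$ and $w_0(y)\geq0$, then $my\in\cR$ for some $m\in\cR$ with $w_0(m)=0$.
\end{enumerate}
\end{te}
\begin{proof}
\step1 We find $h\in\cR$ with $\deg h\in\cS^\circ$ and $h^nx\notin\cR$ for all $n\geq0$.

Pick $g\in\cR$ with $\deg g=\deg x$ and set $z=x/g$. By (a) and (c), Lemma \ref{threshold} applies to the functions $w(g)$ and $w(z)$ on $W$. Write its threshold as $a/b$ with integers $a\geq0$ and $b>0$. We have $a/b<1$, because $x=gz\notin\cR$. By (c), the element $h=g^bz^a$ lies in $\cR$. On the other hand $h^nx=g^{nb+1}z^{na+1}\notin\cR$, because $(na+1)/(nb+1)>a/b$.

\step2 Let $\cM\subset\cR$ be a submonoid containing $h$. Set $\cR_\cM=\cM^{-1}\cR$ and $W_\cM=\{w\in W:w|_\cM=0\}$. The set $W_\cM$ is compact by (b), and its elements are non-negative on $\cR_\cM$. We claim that, in every degree,
\begin{equation}\label{gap}
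y\in\cG\setminus\cR_\cM\quad\Longrightarrow\quad w(y)\leq-1\text{ for some }w\in W_\cM.
\end{equation}
By Lemma \ref{absorb} we may multiply $y$ by a power of $h$ and assume $\deg y\in\cS^\circ$. For $m\in\cM$, the set $W(m)=\{w\in W:w(my)\leq-1\}$ is compact and non-empty by (b) and (c). As $W(mm')\subset W(m)\cap W(m')$, some $w$ lies in all of these sets. Then $nw(m)+w(y)\leq-1$ for all $n\geq0$ and $m\in\cM$. Hence $w\in W_\cM$ and $w(y)\leq-1$.

\step3 By Step 1 and Zorn's lemma, choose $\cM\ni h$ maximal subject to $x\notin\cR_\cM$. We claim that for each $g\in\cR$ there is a number $t_g$ with
\begin{equation}\label{proportional}
w(g)=-t_gw(x)\qquad\text{for all }w\in W_\cM.
\end{equation}
By \eqref{gap} and compactness, Lemma \ref{threshold} applies to $w(g)$ and $w(x)$ on $W_\cM$. Let $t_g=a/b$ be the threshold and set $g_0=g^bx^a$. Then $g_0\in\cR_\cM$ by \eqref{gap}, whereas $g_0^nx=g^{nb}x^{na+1}\notin\cR_\cM$ for all $n\geq0$. Write $g_0=g_1/m$ with $g_1\in\cR$ and $m\in\cM$. Then $g_1^nx\notin\cR_\cM$ for all $n$, so $g_1\in\cM$ by maximality. Therefore $w(g_0)=0$ on $W_\cM$, which is \eqref{proportional}.

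\step4 Let $w_0$ minimise $w(x)$ on $W_\cM$, so that $w_0(x)\leq-1$. Since $\cR$ generates $\cG$, \eqref{proportional} shows that each $w\in W_\cM$ equals $\lambda w_0$, where $\lambda=w(x)/w_0(x)\leq1$. Also $\lambda\geq0$, since $w_0$ is positive somewhere on $\cR$.

Now apply \eqref{gap}. If $w_0(y)\geq0$, then $y\in\cR_\cM$, which gives (3). If $w_0(y)<0$, then $y\notin\cR_\cM$, and so $w_0(y)\leq-1$. This gives (1). Finally, (2) holds because $h\in\cM$.
\end{proof}

\section{b-Divisorial algebras}\label{algebras}

In this section $(X,\Delta)$ is sub-klt and $\m$ is bounded and $\A(X,\Delta)$-saturated.

The quotients of elements of $R$ of equal degree form a field $L$ with $k(Z)\subset L\subset k(X)$. The pairs $(\psi,s)$ with $0\neq\psi\in R_s$ form a submonoid $\cR$ of $k(X)^*\times\Lambda$. The group $\cG$ which it generates is an extension of $\Lambda$ by $L^*$. Choose a splitting $s\mapsto(\tau_s,s)$ and replace $\m(s)$ by $\m(s)+\overline{\ddiv\tau_s}$. This divides $R_s$ by $\tau_s$ and preserves boundedness and saturation. So from now on
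$$R_s\subset L\quad\text{for all }s\in\cS,\qquad\cG=L^*\times\Lambda.$$
If $L=k$, then $R$ is the monoid algebra of $\cS$ and there is nothing to prove, so we exclude this case.

A \emph{base} is a smooth variety $T$, projective over $Z$, with function field $L$. For a geometric valuation $E$ over $X$, the restriction of $\ord_E$ to $L$ is either zero or $m_E\ord_P$, where $m_E$ is a positive integer and $P$ is a geometric valuation over $T$. We say accordingly that $E$ is \emph{horizontal} or \emph{lies over} $P$.

For a real valuation $v$ of $L$ or of $k(X)$ which is non-negative on $\OO(Z)$, and for $s\in\cS_\Q$, set
$$p_v(s)=\sup\{-v(\psi)/\kappa:\kappa\in\Z_{>0},\ \kappa s\in\cS,\ 0\neq\psi\in R_{\kappa s}\}.$$
This function is superadditive and homogeneous. For $v=\ord_E$ it is $p_E=\mult_E\m^\sharp$. We have $p_E=0$ if $E$ is horizontal, and $p_E=m_Ep_P$ if $E$ lies over $P$. If $Y$ is a model with a morphism to a base $T$, then every prime divisor of $T$ is dominated by a prime divisor of $Y$. By boundedness, $p_P$ is therefore finite for every $P\subset T$, and is zero for all but finitely many. We set $\Pi_T(s)=\sum_{P\subset T}p_P(s)P$.

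\begin{lem}\label{base}
There are a base $T_0$ and a log smooth sub-klt pair $(T_0,\Omega)$ such that the components of $\Omega^+$ are disjoint, and
$$a(E;X,\Delta)\geq m_E\,a(P;T_0,\Omega)\qquad\text{whenever $E$ lies over $P$}.$$
\end{lem}
\begin{proof}
By weak toroidalisation \cite[Theorem 1.1]{ADK13} there is a toroidal morphism $f\colon(Y,\Sigma_Y)\to(T,\Sigma_T)$ of log smooth pairs with reduced boundaries, where $Y$ is a model over $X$, $T$ is a base, and the crepant pullback $\Delta_Y$ of $\Delta$ is supported on $\Sigma_Y$. In particular, $f^*\Omega^1_T(\log\Sigma_T)$ is a subbundle of $\Omega^1_Y(\log\Sigma_Y)$. So at the generic point of the centre of $E$, the sheaf $\OO_Y(K_Y+\Sigma_Y)$ has a generator $f^*\omega\wedge\eta$, where $\omega$ is a local generator of $\OO_T(K_T+\Sigma_T)$ and $\eta$ is a logarithmic form.

If $t$ is a uniformiser at $P$, then $\omega=t^{a(P;T,\Sigma_T)}\omega'$ with $\omega'$ logarithmic along $P$. Logarithmic forms pull back to logarithmic forms, so $f^*\omega'\wedge\eta$ has at most a simple pole along $E$. Hence
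$$a(E;Y,\Sigma_Y)\geq m_E\,a(P;T,\Sigma_T).$$
Choose a rational $\varepsilon>0$ with $\varepsilon f^*\Sigma_T\leq\Sigma_Y-\Delta_Y$. Then $a(E;X,\Delta)\geq m_E\,a(P;T,(1-\varepsilon)\Sigma_T)$, and we apply (F2) to $(T,(1-\varepsilon)\Sigma_T)$.
\end{proof}

We fix $(T_0,\Omega)$. From now on all bases dominate $T_0$. Let $V\subset\R^{L^*}$ be the closure of the set of all $t\ord_P$, where $P$ is a geometric valuation over $T_0$ and $0\leq t\leq1/a(P;T_0,\Omega)$. The elements of $V$ are valuations which are non-negative on $\OO(Z)$, so they have centres on $T_0$. The set $V$ is stable under multiplication by numbers in $[0,1]$.

\begin{lem}\label{valuations}
The set $V$ is compact. There is a positive integer $q$ such that each non-zero integer-valued $v\in V$ equals $d\ord_P$, where $P$ is a prime divisor on $T_0$ and $d$ divides $q$.
\end{lem}
\begin{proof}
Given $\varphi\in L^*$, the pairs $(T_0,\Omega\pm\varepsilon\ddiv\varphi)$ are sub-klt for some $\varepsilon>0$. Hence $|v(\varphi)|\leq1/\varepsilon$ on $V$, and $V$ is compact by Tychonoff's theorem.

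For a $\Q$-divisor $B$ on $T_0$, the function $v\mapsto v(B)$ is continuous on $V$. Indeed, by linearity we may assume that $\OO(B)$ is generated by $g_1,\dots,g_n\in L$, and then $v(B)=-\min v(g_i)$.

Let $\eta$ be the generic point of the centre of $v\in V$. We claim that $v(B)\leq1$ if $(T_0,\Omega+B)$ is sub-lc near $\eta$. Take an effective divisor $H$ not containing $\eta$ such that this pair is sub-lc outside $H$. For $n\gg0$ the pair $(T_0,\Omega+B-nH)$ is sub-lc everywhere, so $\ord_P(B-nH)\leq a(P;T_0,\Omega)$ for every $P$ over $T_0$. By continuity $v(B)=v(B-nH)\leq1$.

Now let $v$ be non-zero and integer-valued, and suppose that $\eta$ has codimension at least $2$. At most one component of $\Omega^+$ contains $\eta$. So there are two members $x,y$ of a regular system of parameters at $\eta$, and a rational $\theta\in[0,1)$, with $\Omega\leq\theta\ddiv x$ near $\eta$. The claim applied to $B=(1-\theta)\ddiv x+\ddiv y$ gives $2-\theta\leq v(B)\leq1$, a contradiction. Hence $v=d\ord_P$ with $P\subset T_0$. The claim now gives $d(1-\mult_P\Omega)\leq1$, which bounds $d$ independently of $v$.
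\end{proof}

\begin{de}
Let $P$ be a prime divisor on $T_0$ and let $\ell\colon\Lambda\to\frac1q\Z$ be linear. The pair $(P,\ell)$ is \emph{essential} if
\begin{enumerate}[(E1)]
\item $\ell\geq p_P$ on $\cS$, with equality at some point of $\cS^\circ$;
\item for each $\varphi\in L^*$ with $\ord_P\varphi\geq0$, there are $t\in\cS$ and $0\neq h\in R_t$ such that $h\varphi\in R_t$ and $\ord_Ph+\ell(t)=0$.
\end{enumerate}
We then also call $P$, and its proper transform on any base, essential. For $s\in\cS$ we set
$$\overline R_s=\{\varphi\in L:\ord_P\varphi+\ell(s)\geq0\text{ for all essential }(P,\ell)\}.$$
\end{de}

By (E1), $\overline R=\bigoplus_{s\in\cS}\overline R_s$ is an algebra containing $R$.

\begin{prop}\label{cutout}
There are finitely many essential pairs, and $\overline R_s=R_s$ for every $s\in\cS^\circ$.
\end{prop}
\begin{proof}
Here finiteness is understood up to the pairs $(P,0)$ with $p_P=0$, which only forbid poles along $P$. Indeed, $p_P\neq0$ for only finitely many $P\subset T_0$. By Lemma \ref{dickson} each $P$ occurs in finitely many essential pairs, and $\ell=0$ if $p_P=0$.

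Let $W$ be the set of homomorphisms $w(\varphi,s)=v(\varphi)+\xi(s)$ on $\cG$, with $v\in V$ and $\xi$ a real linear form, which are non-negative on $\cR$. The last condition is closed, and it means $\xi\geq p_v$. We check the assumptions of Theorem \ref{integral}.

Assumption (a) holds since $V$ is compact. For (b), let $s\in\cS^\circ$ and $w(\varphi,s)\leq C$. By compactness of $V$, the number $\xi(s)$ is bounded above and the values of $\xi$ on the generators of $\cS$ are bounded below. Since $s$ is a positive combination of all the generators, $\xi$ is bounded.

For (c), let $s\in\cS^\circ$ and $\varphi\in L\setminus R_s$. By \eqref{sat}, for each $\mu\geq1$ there is $E$ with
$$\ord_E\varphi+\mult_E\m(\mu s)/\mu+a(E;X,\Delta)\leq0.$$
By Lemma \ref{base}, the restriction of $\ord_E/a(E;X,\Delta)$ to $L$ belongs to $V$. So the closed set
$$V_\mu=\{v\in V:v(\varphi)-v(\psi)/\mu\leq-1\text{ for all }0\neq\psi\in R_{\mu s}\}$$
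is non-empty. Since $V_{\mu\mu'}\subset V_\mu\cap V_{\mu'}$, some $v$ lies in every $V_\mu$, and then $v(\varphi)+p_v(s)\leq-1$. Lemma \ref{concave} gives $\xi\geq p_v$ with $\xi(s)=p_v(s)$. This proves (c).

Apply Theorem \ref{integral} to $x=(\varphi,s)$ and write $w_0/c=(v,\xi)$. Both $v$ and $\xi$ are integer-valued, and $v\in V$ because $c\geq1$. If $v$ were zero, then $\xi\geq0$ on $\cS$, contradicting $w_0(x)<0$. Thus $v=d\ord_P$ as in Lemma \ref{valuations}. The pair $(P,\xi/d)$ is essential by parts (2) and (3) of the theorem, and it shows that $\varphi\notin\overline R_s$.
\end{proof}

On any base $T$ we now define $D(s)=\sum_{P\subset T}D_P(s)P$ for $s\in\cS_\R$. If $P$ is essential, let $D_P$ be the minimum of the forms $\ell$ for which $(P,\ell)$ is essential. For the other $P$, choose rational linear forms $D_P\geq p_P$, all but finitely many of them zero. This is possible by Lemma \ref{concave}, since $\cS_\R$ contains no line. The map $D$ is superlinear and $\Q$-PL, and $D\geq\Pi_T$.

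\begin{lem}\label{sections}
Let $s\in\cS$, and let $G$ be an effective $\Q$-divisor on $T$ with no essential component. Then $H^0(T,D(s)+G)=\overline R_s$. In particular $\overline R_0=R_0$.
\end{lem}
\begin{proof}
The inclusion $\subset$ is clear. Let $\varphi\in\overline R_s$, and pick $0\neq\psi\in R_t$ with $t\in\cS^\circ$. Then $\varphi^n\psi\in\overline R_{ns+t}=R_{ns+t}$, so
$$\ddiv\varphi+\tfrac1n\ddiv\psi+D(s+t/n)\geq0$$
for all $n\geq1$. Letting $n\to\infty$ we get $\ddiv\varphi+D(s)\geq0$.
\end{proof}

In the next two lemmas $f\colon Y\to T$ is a morphism from a smooth model over $X$ to a base, inducing the inclusion $L\subset k(X)$.

\begin{lem}\label{denominators}
Let $H$ be an effective divisor on $T$.
\begin{enumerate}[\rm(1)]
\item There are $t\in\cS$ and $0\neq h\in R_t$ with $\overline{\ddiv h}+\m(t)\geq\overline{f^*H}$. If $(P,\ell)$ is essential and $P$ is not a component of $H$, we can also arrange $\ord_Ph+\ell(t)=0$.
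\item If $s\in\cS^\circ$, every $\Q$-divisor $N\geq\Pi_T(s)$ is big.
\end{enumerate}
\end{lem}
\begin{proof}
Adding a general sufficiently ample divisor, we may assume that $\OO_T(H)$ is generated by $g_1,\dots,g_n\in L^*$. By the definition of $L$, respectively by (E2), each $g_i$ has a denominator of the required kind. Their product $h\in R_t$ satisfies $hg_i\in R_t$ for all $i$, and (1) follows.

For (2) take $H$ ample. Choose $n$ with $ns-t\in\cS$, and $0\neq\psi\in R_{ns-t}$. Then $nN+\ddiv(h\psi)\geq\Pi_T(t)+\ddiv h\geq H$.
\end{proof}

\begin{lem}\label{poles}
Let $s\in\cS$, and let $J$ be an integral divisor on $Y$ with effective horizontal part. Assume that $H^0(\overline J+\m(t))\subset R_{s+t}$ for all $t\in\cS$. Then
\begin{enumerate}[\rm(1)]
\item $f_*\OO_Y(J)$ has rank $1$;
\item for each essential $(P,\ell)$ with $\ell(s)\in\Z$, there is a prime divisor $E\subset Y$ over $P$ with $\mult_EJ<m_E(\ell(s)+1)$.
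\end{enumerate}
\end{lem}
\begin{proof}
If $\varphi\in k(X)^*$ is a section of $J$ on the generic fibre of $f$, then $\ddiv\varphi+J+f^*H\geq0$ for some effective $H$. With $h$ as in Lemma \ref{denominators} we get $h\varphi\in R_{s+t}\subset L$. This proves (1).

Suppose (2) fails, and take $\varphi\in L$ with $\ord_P\varphi=-\ell(s)-1$. No negative component of $\ddiv\varphi+J$ has image containing $P$. So in the previous argument we can choose $H$ not containing $P$, and $h$ with $\ord_Ph+\ell(t)=0$. Then $h\varphi\in R_{s+t}$ and $\ord_P(h\varphi)+\ell(s+t)=-1$, contradicting (E1).
\end{proof}

Taking $J=0$ and $s=0$, we see that $L$ is algebraically closed in $k(X)$. Thus $f$ has connected fibres.

\begin{proof}[Proof of Theorem \ref{structure}]
For $s\in\cS^\circ$ we have $H^0(Y,f^*D(s))=H^0(T,D(s))=R_s$, by Lemma \ref{sections} and Proposition \ref{cutout}. For the original system, take $D_Y(s)=f^*D(s)-\ddiv\tau_s$.
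\end{proof}

\section{Finite generation on the base}

We use without further mention some standard facts about an $\cS$-graded domain over $\OO(Z)$. If it is finitely generated, then so is its part over a rational polyhedral cone or over a subgroup of $\Lambda$, by Gordan's lemma. Conversely, it is finitely generated if its part over a subgroup of finite index is, since the part over each coset is isomorphic to an ideal of that subalgebra. It is also finitely generated if its parts over the cones of a finite subdivision are.

The next lemma rests on \cite[Corollary 1.1.9]{BCHM}: if $A$ is an ample $\Q$-divisor, $B_i\geq0$ are $\Q$-divisors and the pairs $(T,A+B_i)$ are klt, then the Cox ring of the divisors $K_T+A+B_i$ is finitely generated.

\begin{lem}\label{fg}
Let $N_1,\dots,N_n$ be $\Q$-divisors on a base $T$. Assume there are log smooth sub-klt pairs $(T,\Theta_i)$ and rational numbers $c_i\geq0$ such that $M_i=c_iN_i-(K_T+\Theta_i)$ is nef and $M_i+N_i$ is big. Then for small rational $\varepsilon>0$ there are klt pairs $(T,A+B_i)$, with $A$ ample and $B_i\geq0$, such that
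$$(c_i+\varepsilon)N_i+\Theta_i^-\sim_\Q K_T+A+B_i.$$
Consequently, with $G_i=\Theta_i^-/(c_i+\varepsilon)$, the algebra
$$\bigoplus_{m\in\N^n}H^0\big(T,\textstyle\sum m_i(N_i+G_i)\big)$$
is finitely generated.
\end{lem}
\begin{proof}
Write $M_i+N_i\sim_\Q A_i+E_i$ with $A_i$ ample and $E_i\geq0$. Then
$$(c_i+\varepsilon)N_i+\Theta_i^-\sim_\Q K_T+(\Theta_i^++\varepsilon E_i)+\big((1-\varepsilon)M_i+\varepsilon A_i\big).$$
For small $\varepsilon$ the first bracket is a klt boundary and the second is ample. Subtract a small general ample $\Q$-divisor $A$ from the second, and replace what remains by a general member of its $\Q$-linear system.
\end{proof}

The nef divisors will come from Kawamata's positivity theorem. Let $f\colon Y\to T$ be as in Section \ref{algebras}, and let $\Sigma_T$ and $\Sigma_Y\supset f^{-1}(\Sigma_T)$ be reduced simple normal crossings divisors. We call $f$ \emph{prepared} if $Y$ and all strata of $\Sigma_Y$ are smooth over $T\setminus\Sigma_T$. By generic smoothness and resolution of singularities, $f$ can be made prepared by blowing up $T$ and $Y$. We can arrange that $\Sigma_T$ and $\Sigma_Y$ contain the exceptional divisors and the preimages of any given divisors.

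\begin{te}[{\cite[Theorem 2]{Kaw98}, see also \cite[Theorem 8.3.7]{Kol07}}]\label{kawamata}
Let $f$ be prepared, and let $\Gamma$ be a $\Q$-divisor supported on $\Sigma_Y$ whose horizontal coefficients are less than $1$. Assume that $f_*\OO_Y(\lceil-\Gamma\rceil)$ has rank $1$ and that $K_Y+\Gamma\sim_\Q f^*N$. For each component $P$ of $\Sigma_T$ set
$$\gamma_P=\min\{a(E;Y,\Gamma)/m_E:E\text{ lies over }P\},$$
and let $\Theta=\sum(1-\gamma_P)P$. Then $N-(K_T+\Theta)$ is nef.
\end{te}

The number $\gamma_P$ is the log canonical threshold of $f^*P$ over the generic point of $P$, so the minimum is attained by a divisor on $Y$. The references treat projective varieties. To reduce to that case, compactify $T$ and $Y$, add the divisors at infinity to $\Sigma_T$ and $\Sigma_Y$, and extend $N$ and $\Gamma$ so that the $\Q$-linear equivalence persists. The size of the vertical coefficients is irrelevant, since adding a multiple of $f^*\Sigma_T$ to $\Gamma$ does not change $N-(K_T+\Theta)$.

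\section{Fano and Calabi--Yau cases}

In this section we prove Theorems \ref{fano} and \ref{CY}.

\begin{lem}\label{descent}
Under the assumptions of either theorem, there are a base $T$ and a log smooth sub-klt pair $(T,\Theta)$ such that $-(K_T+\Theta)$ is nef and $\Theta^-$ has no essential component. In the case of Theorem \ref{fano}, $-(K_T+\Theta)$ is also big.
\end{lem}
\begin{proof}
Let $(Y_0,\Delta_0)$ be a crepant log smooth model of $(X,\Delta)$ with a morphism $f_0\colon Y_0\to T_0$. Leave aside case (b) of Theorem \ref{CY} for the moment. Then there is a sub-klt pair $(Y_0,\Gamma_0)$ with
$$\Gamma_0\geq\Delta_0\qquad\text{and}\qquad K_{Y_0}+\Gamma_0\sim_\Q-f_0^*A,$$
where $A=0$ in the semiample case and $A$ is ample in the nef and big case. The first case is Bertini's theorem. In the second, write $-(K_{Y_0}+\Delta_0)$ as the sum of an ample divisor and a small effective divisor, subtract $f_0^*A$ from the ample one for small $A$, and apply Bertini's theorem.

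Pass to a prepared $f\colon Y\to T$ such that the crepant pullback $\Gamma$ of $\Gamma_0$ is supported on $\Sigma_Y$. Since $\A(Y,\Gamma)\leq\A(X,\Delta)$, by (F1) and \eqref{sat} we can apply Lemma \ref{poles} to $J=\lceil-\Gamma\rceil$ and $s=0$. By part (1), Theorem \ref{kawamata} applies. Its divisor $\Theta$ has coefficients less than $1$, and $-(K_T+\Theta)$ is the sum of a nef divisor and the pullback of $A$. By part (2), over each essential $P$ there is $E$ with $\lceil-\mult_E\Gamma\rceil<m_E$, that is $a(E;Y,\Gamma)\leq m_E$. Hence $\mult_P\Theta\geq0$.

In case (b) the extension $k(X)/L$ is finite, so $L=k(X)$. Take $(T,\Theta)=(Y_0,\Delta_0)$, and apply Lemma \ref{poles}(2) in the same way to the identity map of $T$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{fano} and \ref{CY}]
\step1 Take $(T,\Theta)$ from Lemma \ref{descent}, and the map $D$ on $T$. In the case of Theorem \ref{fano} put $\cC=\cS_\R$. Subdivide $\cC$ into rational simplicial cones on which $D$ is linear, and let $s_1,\dots,s_n\in\cS$ span the edges of one of them.

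The divisors $D(s_i)-(K_T+\Theta)$ are big. In Theorem \ref{fano} this holds because $-(K_T+\Theta)$ is big and $H^0(T,D(s_i))\neq0$. In Theorem \ref{CY} it follows from Lemma \ref{denominators}(2). Lemma \ref{fg} with $c_i=0$, together with Lemma \ref{sections}, shows that $\bigoplus_{m\in\N^n}\overline R_{\sum m_is_i}$ is finitely generated. Hence so is the part of $\overline R$ over $\cC$. By Proposition \ref{cutout}, this proves Theorem \ref{CY} and the first part of Theorem \ref{fano}.

\step2 It remains to prove the equivalences. By Step 1, (ii) implies (i). If $R$ is generated over $R_0$ by $\psi_i\in R_{s_i}$ with $s_i\neq0$, then
$$p_E(s)=\max\Big\{-\sum t_i\ord_E\psi_i:t_i\geq0,\ \sum t_is_i=s\Big\}.$$
This function is polyhedral, hence continuous. So (i) implies (iii).

Assume (iii), and let $\varphi\in\overline R_s$ with $s\neq0$. Pick $0\neq\psi\in R_t$ with $t\in\cS^\circ$. Since $\varphi^n\psi\in R_{ns+t}$, we have
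$$\ord_E\varphi+\tfrac1n\ord_E\psi+p_E(s+t/n)\geq0,$$
and in the limit $\varphi\in H^0(\m^\sharp(s))$. Step 1 for the monoid $\N s$ shows that $R(X,\m(\N s))$ is finitely generated. Hence $\m^\sharp(s)=\m(\mu s)/\mu$ for some $\mu$, and \eqref{sat} gives $\varphi\in R_s$. This proves (ii).
\end{proof}

\begin{ex}\label{nefexample}
We construct a sub-klt pair with $K_X+\Delta$ numerically trivial over $Z$, and a bounded saturated system of rank $1$ whose algebra is not finitely generated.

Let $Z_0$ be the affine cone over a smooth plane cubic. It is log canonical, and the cone over a non-torsion divisor of degree $0$ is not $\Q$-Cartier at the vertex. Let $F$ be a curve of genus $2$. Form the fibre product of a finite linear projection $Z_0\to\mathbb A^2$ with an \'etale chart of $\Pic^0F$ centred at $0$, and shrink it. We get an affine surface $Z$, \'etale over $Z_0$ and with a single singular point $o$, and a morphism $u\colon Z\to\Pic^0F$ with $u^{-1}(0)=\{o\}$. It carries a Weil divisor $N$ which is not $\Q$-Cartier. A normal surface has no small modifications, so $\bigoplus_jH^0(Z,jN)$ is not finitely generated.

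Let $\pi\colon X=F\times Z\to Z$ be the projection. Let $B$ be the pullback of the theta divisor of $\Pic^1F$ under $(x,z)\mapsto K_F+u(z)-x$. The Cartier divisor $B$ contains $F\times\{o\}$, so $(X,-B)$ is sub-klt. On every other fibre $B$ cuts out the unique member of $|K_F+u(z)|$. Hence $K_X-B$ is numerically trivial over $Z$, and
$$H^0(X,j\pi^*N+B)=H^0(Z,jN).$$
Let $\m(j)$ be the mobile b-divisor defined by this module. Then $\m(j)_X=j\pi^*N$, so the displayed equality shows that $\m$ is $\A(X,-B)$-saturated. It is bounded, since $\m(j)\leq j\overline{\pi^*H}$ for any Cartier divisor $H\geq N$.
\end{ex}

\section{Adjoint case}

In this section we prove Theorem \ref{adjoint}.

\begin{de}\label{adjointdef}
A superadditive map $\m\colon\cS\to\bMob(X)$ is \emph{of adjoint type} if there are an additive map $\delta\colon\cS\to\N$ and effective $\Q$-b-divisors $\B_s$ such that
\begin{enumerate}
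\item the system $\delta(s)\B_s$ is superadditive and bounded;
\item if $\delta(s)>0$, then $\lim_\kappa(\B_{\kappa s})_X\leq\Delta_s$ for some klt pair $(X,\Delta_s)$;
\item for each $s$, we have $\m(s)_Y=\Mob\big(\delta(s)(K_Y+(\B_s)_Y)\big)$ on all sufficiently high models $Y$.
\end{enumerate}
\end{de}

\begin{re}
In \cite[Definition 4.8]{Laz07} the limit in (2) is printed with a factor $1/\kappa$. By (1) it would then be zero, and (2) would put no condition on the boundaries. We have therefore omitted the factor. Example \ref{counter} below satisfies both versions.
\end{re}

We may assume $\delta\neq0$, so $\delta>0$ on $\cU$. By superadditivity $(\B_{\kappa s})_X\leq\Delta_s$ for every $\kappa$, and hence $\m(\kappa s)\leq\kappa\delta(s)\overline{K_X+\Delta_s}$. Together with (1), (3) and superadditivity, this shows that $\m$ is bounded.

Assume that $\m$ is $\A(X',\Delta')$-saturated with $(X',\Delta')$ sub-klt, and normalise it as in Section \ref{algebras}. Set $\K(s)=\delta(s)\K+\overline{\ddiv\tau_s}$. Its multiplicities $k_E(s)$ are linear forms in $s$. We have $R_s=H^0(\K(s)+\delta(s)\B_s)$, and the bound just obtained gives
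\begin{equation}\label{klt}
p_E(s)<k_E(s)+\delta(s)\qquad\text{for all $E$ and all rational }s\in\cU.
\end{equation}

Fix a prepared $f\colon Y\to T$ such that all $\K(s)_Y$ are supported on $\Sigma_Y$ and all $\Pi_T(s)$ are supported on $\Sigma=\Sigma_T$. For each component $P$ of $\Sigma$, define the $\Q$-PL function
$$\lambda_P(s)=\min\{(k_E(s)+\delta(s))/m_E:E\subset Y\text{ lies over }P\},$$
and set $\Phi(s)=\sum\lambda_P(s)P$.

\begin{lem}\label{moduli}
Let $s\in\cS^\circ$. Then $\Phi(s)-\delta(s)(K_T+\Sigma)$ is nef. Moreover, $\ell(s)\geq\lambda_P(s)-\delta(s)$ for every essential pair $(P,\ell)$ with $P\subset\Sigma$.
\end{lem}
\begin{proof}
Write $\delta=\delta(s)$ and $\Gamma=-\K(s)_Y/\delta$. Then $K_Y+\Gamma\sim_\Q0$ and $\A(Y,\Gamma)=\K(s)/\delta$. By \eqref{klt} the horizontal coefficients of $\Gamma$ are less than $1$. In the notation of Theorem \ref{kawamata} we have $\gamma_P=\lambda_P(s)/\delta$.

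Take a model $Y'$ over $Y$ to which $\m(s)$ descends, and set $\Gamma'=(\m(s)-\K(s))_{Y'}/\delta$. The pair $(Y',\Gamma')$ has discrepancy b-divisor $(\K(s)-\m(s))/\delta$, so it is sub-klt by \eqref{klt}. We may assume that it is as in (F2). Let
$$J=\max\{\K(s)_{Y'},\m(s)_{Y'}\}=\K(s)_{Y'}+\delta\,(\Gamma')^+.$$
Since $\Gamma'\leq(\B_s)_{Y'}$ and $\B_s\geq0$, (F2) gives $\overline J\leq\K(s)+\delta\B_s$. By superadditivity of the boundaries, Lemma \ref{poles} applies to $\kappa J$ and $\kappa s$ for every $\kappa\geq1$.

For horizontal $E\subset Y'$ we have $\mult_EJ=\max\{k_E(s),0\}\geq\lceil k_E(s)/\delta\rceil$. By (F1), $J$ dominates the pullback of $\lceil-\Gamma\rceil$ on the generic fibre. So $f_*\OO_Y(\lceil-\Gamma\rceil)$ has rank $1$ by Lemma \ref{poles}(1), and Theorem \ref{kawamata} gives the first claim.

By Lemma \ref{poles}(2), for each $\kappa$ divisible by $q$ there is $E\subset Y'$ over $P$ with $\kappa k_E(s)<m_E(\kappa\ell(s)+1)$. There are finitely many such $E$, so $k_E(s)\leq m_E\ell(s)$ for one of them. Therefore
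$$\lambda_P(s)=\delta\gamma_P\leq(k_E(s)+\delta)/m_E\leq\ell(s)+\delta.\qedhere$$
\end{proof}

Choose the map $D$ on $T$ so that it is supported on $\Sigma$ and $D_P\geq\lambda_P$ for each non-essential $P\subset\Sigma$. For rational $\varepsilon\in[0,1]$ consider the $\Q$-PL map
$$N_\varepsilon(s)=\min\{D(s),\Phi(s)-\varepsilon\delta(s)\Sigma\}.$$
On the slice $\cU_1=\cU\cap\{\delta=1\}$ set $M(s)=\Phi(s)-K_T-\Sigma$ and $\Theta_\varepsilon(s)=\Sigma-\Phi(s)+N_\varepsilon(s)$. By Lemma \ref{moduli} and continuity, $M(s)$ is nef and
\begin{equation}\label{decomposition}
N_\varepsilon(s)=K_T+\Theta_\varepsilon(s)+M(s),\qquad0\leq\Theta_\varepsilon(s)\leq(1-\varepsilon)\Sigma.
\end{equation}
Since $N_\varepsilon\leq D$, Lemma \ref{sections} and Proposition \ref{cutout} show that for $s\in\cS^\circ$,
\begin{equation}\label{same}
\Pi_T(s)\leq N_\varepsilon(s)\quad\Longrightarrow\quad H^0(T,N_\varepsilon(s))=R_s.
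\end{equation}

We need one $\varepsilon>0$ which works on all of $\cC$. The difficulty is that the klt condition is assumed only at rational points. We use ACC for generalised log canonical thresholds \cite[Theorem 1.5]{BZ16} in the following form. Consider divisors $B+M$ on klt varieties of fixed dimension, where $B\geq0$ has coefficients in a fixed finite set, and $M$ is the pushforward from a higher model of a combination of nef Cartier divisors with coefficients in a fixed finite set of non-negative numbers. Then the generalised log canonical thresholds of these divisors satisfy the ascending chain condition.

\begin{lem}\label{irrational}
For every component $P$ of $\Sigma$ we have $p_P<\lambda_P$ at every point of $\cU$.
\end{lem}
\begin{proof}
At rational points this is \eqref{klt}. Let $s_0\in\cU_1$ be irrational, and let $\mathcal H$ be the smallest rational affine subspace containing it. A rational affine function on $\mathcal H$ which vanishes at $s_0$ is zero. So there is a rational simplex $\sigma\subset\mathcal H\cap\cU_1$, which is a neighbourhood of $s_0$ in $\mathcal H$, on which $\Phi$ and $N_0$ are affine. In particular, $M(s_0)$ is a convex combination of finitely many nef $\Q$-divisors.

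\step1 Let $t\in\sigma$ be rational, and choose $\varepsilon>0$ with $p_Q(t)<\lambda_Q(t)-\varepsilon$ for all components $Q$ of $\Sigma$. The divisor $N_\varepsilon(t)$ is big by Lemma \ref{denominators}(2). By \eqref{decomposition} and Lemma \ref{fg}, a positive multiple of it is $\Q$-linearly equivalent to a klt adjoint divisor with big boundary. By \cite{BCHM} it has a $\Q$-factorial minimal model $T\dashrightarrow T'$, on which it becomes semiample. We denote pushforward to $T'$ by a prime.

By \eqref{same}, a prime divisor $Q$ with $\mult_QN_\varepsilon(t)>p_Q(t)$ lies in the stable base locus of $N_\varepsilon(t)$, and so it is contracted. The other components $Q$ of $\Sigma$ satisfy $D_Q(t)=p_Q(t)$, by the choice of $\varepsilon$. Hence $N_\varepsilon(t)'=N_0(t)'$. The map $T\dashrightarrow T'$ is $N_\varepsilon(t)$-negative, so the generalised pair $(T',\Theta_0(t)'+M(t)')$ is klt.

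\step2 Write $t=(1-\eta)s_0+\eta s_1$ with $s_1\in\sigma$ and $0<\eta<1$. We can arrange $\eta\to0$ as $t\to s_0$. Then $\Theta_0(t)\geq(1-\eta)\Theta_0(s_0)$, and $M(t)-(1-\eta)M(s_0)$ is nef. On a $\Q$-factorial variety, removing an effective divisor or a nef part does not decrease generalised log discrepancies. Hence $T'$ is klt, and the generalised log canonical threshold of $\Theta_0(s_0)'+M(s_0)'$ on $T'$ is at least $1-\eta$.

The coefficients involved do not depend on $t$. By ACC the threshold is at least $1$ when $t$ is close enough to $s_0$. Fix such a $t$ and the corresponding $T'$.

\step3 For $s\in\sigma$ let $n_P(s)=\mult_P\overline{N_0(s)'}$. The generalised log discrepancy of $P$ with respect to $(T',\Theta_0(s)'+M(s)')$ is $\lambda_P(s)-n_P(s)$. This is a rational affine function of $s$. It is positive at $t$ by Step 1 and non-negative at $s_0$ by Step 2, so it is positive at $s_0$.

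For rational $s\in\sigma$ and divisible $\kappa$ we have
$$R_{\kappa s}=H^0(T,\kappa N_0(s))\subset H^0(T',\kappa N_0(s)'),$$
and thus $p_P(s)\leq n_P(s)$. By continuity $p_P(s_0)\leq n_P(s_0)<\lambda_P(s_0)$.
\end{proof}

The next example shows that some condition on $\F$ is necessary.

\begin{ex}\label{counter}
Let $X=\mathbb P^2$, let $Z$ be a point and let $\cS=\N$. Take a smooth sextic $Q$, a line $C$ transverse to it, and an irrational $\alpha\in(0,1)$. Write $2K_X+Q=\ddiv\phi$. Set $\delta(j)=2j$ and $\B_0=0$, and for $j\geq1$ let $\B_j$ be the proper transform of
$$\tfrac12Q+\tfrac{\lfloor j\alpha\rfloor}{2j}C.$$
The pair $(X,\frac12(Q+C))$ is klt and canonical. Hence these data define the system of adjoint type
$$\m(j)=j\,\overline{\ddiv\phi}+\lfloor j\alpha\rfloor\overline C.$$
Its algebra is not finitely generated, because $\lfloor j\alpha\rfloor/j$ does not attain its supremum.

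We claim that $\m$ is $0$-saturated. Let $j=\sum\xi_ij_i$ and $b=\sum\xi_i\lfloor j_i\alpha\rfloor$, so $\lfloor b\rfloor\leq\lfloor j\alpha\rfloor$. It is enough to find a model $Y$ with
$$H^0(Y,\lceil b\,\overline C_Y\rceil)\subset H^0(X,\lfloor b\rfloor C),$$
since the inclusion then holds on all higher models. If $b$ is an integer, take $Y=X$. Otherwise let $d=\lceil b\rceil$, and choose an integer $n\geq1/(d-b)$. Pick distinct points $x_0,\dots,x_d\in C$, and let $Y$ contain divisors $E_i$ with centre $x_i$ and $\ord_{E_i}C=n$. A section on the left has the form $g/l^d$, where $l$ is the equation of $C$ and $g$ is a form of degree $d$. As $\lceil bn\rceil\leq dn-1$, the form $g$ vanishes at every $x_i$. So $l$ divides $g$, and the claim follows.
\end{ex}

\begin{proof}[Proof of Theorem \ref{adjoint}]
The second assertion is Example \ref{counter}. For the first, Lemma \ref{irrational} and compactness of $\cC\cap\cU_1$ give a rational $\varepsilon>0$ with $\Pi_T\leq N_\varepsilon$ on $\cC$. By \eqref{same} we have $R_s=H^0(T,N_\varepsilon(s))$ for all $s\in\cC\cap\cS$.

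Subdivide $\cC$ into rational simplicial cones on which $N_\varepsilon$ is linear, and let $s_1,\dots,s_n\in\cS$ span the edges of one of them. The divisors $N_\varepsilon(s_i)$ are big by Lemma \ref{denominators}(2). By \eqref{decomposition}, Lemma \ref{fg} applies to them with $c_i=1/\delta(s_i)$ and $\Theta_i=\Theta_\varepsilon(c_is_i)$. These boundaries are effective, so $G_i=0$. Therefore the part of $R$ over each cone of the subdivision is finitely generated, and hence so is $R(X,\m(\cC\cap\cS))$.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[ADK13]{ADK13}
D.~Abramovich, J.~Denef and K.~Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math. \textbf{142} (2013), 257--271.

\bibitem[Amb04]{Amb04}
F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. \textbf{67} (2004), 229--255.

\bibitem[Amb05]{Amb05}
F.~Ambro, \emph{Asymptotically saturated toric algebras}, arXiv:math/0507350.

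\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ16}
C.~Birkar and D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[CKL08]{CKL08}
A.~Corti, A.-S. Kaloghiros and V.~Lazi\'c, \emph{Introduction to the Minimal Model Program and the existence of flips}, arXiv:0811.1047.

\bibitem[Cor07]{Cor07}
A.~Corti, \emph{3-fold flips after Shokurov}, Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[FM00]{FM00}
O.~Fujino and S.~Mori, \emph{A canonical bundle formula}, J. Differential Geom. \textbf{56} (2000), 167--188.

\bibitem[HLS19]{HLS19}
J.~Han, J.~Liu and V.~V. Shokurov, \emph{ACC for minimal log discrepancies of exceptional singularities}, arXiv:1903.04338.

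\bibitem[HM05]{HM05}
C.~D. Hacon and J.~McKernan, \emph{On the existence of flips}, arXiv:math/0507597.

\bibitem[JM12]{JM12}
M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[Kaw98]{Kaw98}
Y.~Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math. \textbf{120} (1998), 893--899.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kol07]{Kol07}
J.~Koll\'ar, \emph{Kodaira's canonical bundle formula and adjunction}, Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007.

\bibitem[Laz07]{Laz07}
V.~Lazi\'c, \emph{On Shokurov-type b-divisorial algebras of higher rank}, arXiv:0707.4414, version of 2 December 2008.

\bibitem[Sho03]{Sho03}
V.~V. Shokurov, \emph{Prelimiting flips}, Tr. Mat. Inst. Steklova \textbf{240} (2003), 82--219.

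\end{thebibliography}
\end{document}
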